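\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={160mm,220mm}]{geometry}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\md}{\mathrm{d}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The Suppression of Multiparticle Production\\beyond Perturbation Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In scalar theories with self-interactions beyond $\varphi^4$, the resummed $1\to n$ threshold amplitude contains a growing exponential. This has been read as a possible conflict with unitarity at large $n$. We settle the question for theories on a spatial lattice, where the same resummation applies. Without expanding in the coupling, we prove that the total probability of producing $n$ or more particles is exponentially small in $n$ at every value of the double-scaling variable. The bound is independent of the volume and includes all final momenta. It holds in any dimension and for every stable polynomial potential, with or without spontaneous symmetry breaking. A similar bound on the exact self-energy excludes Higgsplosion at fixed cutoff. The cutoff may be sent to infinity together with $n$, at the price of a weaker suppression, but it has to stay below the total energy. We also evaluate the coefficient of the resummed amplitude in the continuum for every $\varphi^k$ theory.
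\end{abstract}

\section{Introduction}

The tree-level amplitude for a virtual scalar to produce $n$ quanta at rest grows like $n!$~\cite{Cornwall,Goldberg,Brown}. For an interaction $\lambda\varphi^k$, loops are counted by $\hbar\equiv\lambda^{2/(k-2)}$, and the factorial overwhelms the small coupling at $n\sim1/\hbar$. The central question is therefore whether multiparticle production is suppressed in the double-scaling limit $n\to\infty$ with $\xi=\hbar n$ fixed.

The leading-$n$ loop corrections exponentiate~\cite{LRST,Libanov}. Schenk~\cite{Schenk} found that in $\varphi^6$ theory two exponentials combine into a hyperbolic cosine, and argued for a sum over complex roots at higher $k$. Since one term always grows, he concluded that these theories may conflict with unitarity, and that only $\varphi^4$ theory allows the amplitudes to decay. Khoze and Schenk~\cite{KhozeSchenk} extended the formula to loop-induced multiplicities and to effective theories. They restricted it to $\xi\ll1$ and left the regime $\xi\gtrsim1$ open.

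In that regime, the strongest field-theoretic result is due to Demidov, Farkhtdinov and Levkov~\cite{DFL}. They solved the semiclassical equations of Son~\cite{Son} numerically and found exponential suppression in unbroken $\varphi^4$ theory. Their method assumes that the exponent does not depend on the few-particle operator. Suppression is also expected from dispersion relations~\cite{Zakharov}. For the broken theory, on the other hand, an explosive growth of the self-energy has been proposed~\cite{Higgsplosion,Khoze} and disputed~\cite{Belyaev,Monin,KhozeSpannowsky}. The only proof of suppression known to us is that of Bachas~\cite{Bachas}, for a single quartic oscillator.

In this work we give a proof for field theories on a spatial lattice. Let $\cP_n$ be the total weight of states with at least $n$ particles in $\varphi|0\rangle$. For $\varphi^6$ theory with mass $m$ and largest mode energy $\Lambda$, both in lattice units, we obtain
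\begin{equation}
\limsup_{n\to\infty}\frac1n\log\cP_n\le-\frac{m\log4}{\sqrt{\Lambda^2+768\,(12m\xi)^{2/3}}}\,,\qquad \xi=\sqrt\lambda\,n\ \text{fixed}.
\label{eq:intro6}
\end{equation}
The right-hand side is negative for every $\xi$ and does not depend on the volume. Unitarity alone would only bound it by zero.

More generally, for any stable polynomial potential of degree $k\ge4$, we show that the weight of all states with energy at least $E$ obeys
\begin{equation}
\rho(E)\le\frac C\hbar\exp\left(-\frac{c\,E}{(1+\hbar E)^{(k-2)/2k}}\right),
\label{eq:introgeneral}
\end{equation}
with positive constants independent of $\hbar\le1$, of $E$ and of the volume. Thus $\varphi^4$ theory is not exceptional. The absorptive part of the self-energy satisfies a bound of the same type. These estimates are useful when the total energy is well above the cutoff, although each particle may be far below it. They do not cover the continuum limit at fixed $n$.

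Our starting point, the equation of motion between exact eigenstates, follows Bachas. To make it work in field theory we replace individual levels by spectral projections, and we use a local energy estimate in the spirit of the $\varphi$-bounds of Glimm and Jaffe~\cite{GlimmJaffe}. Exponential bounds on energy transfer are known for lattice systems with bounded interactions~\cite{ADH,AKL}, but a scalar field is unbounded. Recent rigorous work on lattice $\varphi^4$ theory concerns occupation numbers, entanglement and propagation speeds~\cite{KimKuwahara,LemmSiebert}.

Section~\ref{sec:amplitudes} revisits the resummed amplitude and introduces the lattice theory. In Section~\ref{sec:recursion} we derive a recursion for the exact matrix elements. We solve it and apply it to $\varphi^6$ theory in Section~\ref{sec:suppression}. Section~\ref{sec:general} treats general potentials and the self-energy, and Section~\ref{sec:conclusions} contains our conclusions.

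\section{Multiparticle Amplitudes with and without a Cutoff}
\label{sec:amplitudes}

\subsection{The resummed threshold amplitude}

We first check that the growth found in~\cite{Schenk} survives a cutoff. This subsection is perturbative, and none of the later proofs depends on it. Consider, in $d$ spacetime dimensions,
\begin{equation}
V(\varphi)=\frac{m^2}{2}\varphi^2+\frac\lambda k\varphi^k ,\qquad q=k-2 ,
\label{eq:V}
\end{equation}
with $m,\lambda>0$ and even $k\ge4$, and set $m=1$ for the moment. The threshold amplitude is $\mathcal A(n)=\partial_z^n\langle\varphi\rangle|_{z=0}$, where the expectation value is taken in the background~\cite{Brown,Schenk}
\begin{equation}
\varphi_0=z\,(1-w)^{-2/q},\qquad w=\frac{\lambda z^q}{2k},\qquad z=z_0\me^{\tau},\qquad\tau=it .
\end{equation}
We use the following result of~\cite{LRST,Libanov}. If the coincident propagator behaves as $D(x,x)\simeq2b\,(\partial_\tau\varphi_0)^2$ near a singularity of $\varphi_0$, the leading-$n$ corrections multiply the contribution of this singularity by $\exp(bn^2)$. Its derivation needs only the product form of the propagator and the behavior of the modes at the singularity.

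With $\alpha=k/q$, a mode of energy $\omega$ obeys
$\partial_\tau^2f=[\omega^2+q^2\alpha(\alpha+1)w/(1-w)^2]f$. The Feynman rules expand the propagator in integer powers of $z$. Hence it equals $f_+(\tau_<)f_-(\tau_>)/2\omega$, with
\begin{equation}
f_\pm=z^{\pm\omega}(1-w)^{-\alpha}\,{}_2F_1(-\alpha,-\alpha\pm\nu;1\pm\nu;w),\qquad\nu=\frac{2\omega}{q},
\end{equation}
and $\omega\to\omega-i0$.\footnote{In~\cite{Libanov,Schenk} one mode is instead required to decay as $\tau\to+\infty$. The two choices agree for $k=4$, where the mode equation is reflectionless. For $k=6$, that choice puts non-integer powers $z^{2\omega}$ into $D(x,x)$. It also produces a pole at $\omega=1$, which makes the coefficient $B$ of~\cite{Schenk} infrared divergent for $d=3$.}
At each of the $q$ points $z_s$ where $w=1$ we have $\partial_\tau\varphi_0\simeq2z_s(1-w)^{-\alpha}$. Gauss's formula for ${}_2F_1$ at unit argument then gives $b=\beta/z_s^2$, where
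\begin{equation}
\beta=\frac{\Gamma(1+2\alpha)^2}{16\,\Gamma(1+\alpha)^2}\int\frac{\md^{d-1}\mathbf p}{(2\pi)^{d-1}}\,
\frac{\Gamma(1+\nu)\Gamma(1-\nu)}{\omega\,\Gamma(1+\alpha+\nu)\Gamma(1+\alpha-\nu)}\,.
\label{eq:beta}
\end{equation}
This converges in the ultraviolet whenever the interaction is renormalizable or superrenormalizable. Near $z_s$ the background is $z_s[q(1-z/z_s)]^{-2/q}$. Adding the contributions of all singularities, we find for odd $n$, at leading order in $n$ for each loop order,
\begin{equation}
\mathcal A(n)\simeq\frac{2\,n!\,n^{2/q-1}}{q^{2/q}\,\Gamma(2/q)}\sum_{\eta^{q/2}=1}(\eta g)^{\frac{n-1}{2}}\exp\left(\eta g\beta n^2\right),\qquad g=\left(\frac{\lambda}{2k}\right)^{2/q}.
\label{eq:roots}
\end{equation}
This fixes the phases and the coefficient in the sum over roots proposed in~\cite{Schenk}.

For $k=6$, the sum gives the hyperbolic cosine and sine of~\cite{Schenk,KhozeSchenk}, with
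\begin{equation}
\beta=\frac{32}{\pi}\int\frac{\md^{d-1}\mathbf p}{(2\pi)^{d-1}}\frac{\cot(\pi\omega/2)}{(\omega^2-1)(\omega^2-9)}\,.
\end{equation}
For $d=3$, write $\omega=2l+y$ with $l\ge1$ and $|y|\le1$. After a partial fraction decomposition the sum over $l$ telescopes, leaving
\begin{equation}
\begin{split}
\beta&=-\frac1{\pi^2}\int_{-1}^1\md y\,\left(\frac1{1-y}+\frac1{3+y}\right)\cot\frac{\pi(y-i0)}2\\
&=-\frac{16}{\pi^2}\int_0^1\md y\,\frac{y\cot(\pi y/2)}{(1-y^2)(9-y^2)}-\frac{8i}{3\pi^2}\,.
\end{split}
\end{equation}
The real part is nonzero, so one of the two exponentials does grow.

A spatial lattice leaves the homogeneous background unchanged. Its only effect on~\eqref{eq:roots} is that the integral~\eqref{eq:beta} runs over lattice modes. For example, on a single site $\omega=1$ and $\beta=1$ for $k=6$. The resummation then predicts
\begin{equation}
|\langle n|\varphi|0\rangle|^2=\frac{|\mathcal A(n)|^2}{2^nn!}\sim\exp\left[n\left(\log\frac{gn}2-1+2gn\right)\right],
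\label{eq:prediction}
\end{equation}
which diverges in the double-scaling limit for $gn\ge1$. The problem is therefore present in theories that have a non-perturbative definition.

\subsection{The lattice theory}

From now on we use lattice units and make no approximations. On an arbitrary finite set of sites, let
\begin{equation}
H=\sum_x\left(\frac12\pi_x^2+V(\varphi_x)\right)+\frac12\sum_{x,y}J_{xy}\varphi_x\varphi_y-E_0 ,
\end{equation}
where $E_0$ is chosen such that the ground state $|0\rangle$ has zero energy. The matrix $J$ is real, symmetric and positive semidefinite, with $\sum_y|J_{xy}|\le\mu^2$ for all $x$. The potential $V\ge0$ is a polynomial of even degree $k\ge4$, and we write
\begin{equation}
V'(\varphi)=\sum_{r=0}^{k-1}c_r\varphi^r,\qquad\Lambda^2=\mu^2+|c_1| .
\end{equation}
For the usual lattice Laplacian, $\mu^2=4(d-1)$. With the potential~\eqref{eq:V}, $\Lambda$ is then the top of the free one-particle band.

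Let $P(E)$ project onto $H\le E$, and let $Q(E)=1-P(E)$. The spectrum of $H$ is discrete and its eigenfunctions are Schwartz functions. Hence $P(E)$ has finite rank, and the manipulations below raise no domain questions. Operator inequalities are meant as inequalities between quadratic forms.

The quantity we bound is
\begin{equation}
\rho(E)=\sum_{E_f\ge E}|\langle f|\varphi_x|0\rangle|^2,\qquad E>0,
\end{equation}
where the sum runs over exact eigenstates. Our bounds will be continuous in $E$, so it is enough to prove them for $\|Q(E)\varphi_x|0\rangle\|^2$. They will also be independent of the number of sites, so they hold for any infinite-volume limit of the spectral measure. If $M$ is the lowest one-particle energy, a state of $n$ or more outgoing particles has energy at least $nM$. The weight of these states, summed over all momenta, therefore satisfies
\begin{equation}
\cP_n\le\rho(nM) .
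\label{eq:Pn}
\end{equation}

\section{A Recursion for the Exact Matrix Elements}
\label{sec:recursion}

At tree level, the equation of motion relates each threshold amplitude to products of lower ones. We now derive a similar relation, in the form of an inequality, for the norms of the exact field between energy windows. We first need to know how large the field can be at a given energy.

\subsection{Local energy bound}

Fix a site $x$ and halve the potential there, $H'=H-\frac12V(\varphi_x)$. Let $\langle\cdot\rangle'$ denote the ground-state expectation of $H'$. Since $H\ge0$, the lowest eigenvalue of $H'$ is at least $-\frac12\langle V(\varphi_x)\rangle'$. Therefore
\begin{equation}
V(\varphi_x)\le2H+\varepsilon\qquad\text{for any}\qquad\varepsilon\ge\max_x\,\langle V(\varphi_x)\rangle' .
\label{eq:local}
\end{equation}
The extensive vacuum energy does not appear here.

For the potential~\eqref{eq:V}, we estimate $\varepsilon$ with results of Brascamp and Lieb~\cite[Theorems 4.1, 5.1 and 6.1]{BL}. Suppose that the total potential energy minus $\frac12\omega^2\sum_y\varphi_y^2$ is convex. Then the ground state is $\exp(-\frac12\omega\sum_y\varphi_y^2)$ times a log-concave function. In such a state, the centered even moments of $\varphi_x$ are at most those of a Gaussian of variance $1/2\omega$. Moreover, any function $F$ of the fields has variance at most $\langle|\nabla F|^2\rangle/2\omega$.

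The hypothesis holds for $H'$ with $\omega=m/\sqrt2$, and $\langle\varphi_x\rangle'=0$ by symmetry. As $1/2\omega\le1/m$, we may take
\begin{equation}
\varepsilon=\frac m2+\frac{\lambda\,(k-1)!!}{k\,m^{k/2}}\,.
\label{eq:epsconvex}
\end{equation}
It also holds for $H$ with $\omega=m$. Since $\langle0|FHF|0\rangle=\frac12\langle|\nabla F|^2\rangle$ for real $F$, the variance inequality shows that the gap of $H$ is at least $m$. Hence $M\ge m$ in these theories. General potentials are treated in Section~\ref{sec:general}.

Now fix the final energy $E$ and define
\begin{equation}
\cE=2E+\varepsilon,\qquad W=\max\left\{1,\frac{2H+\varepsilon}{\cE}\right\}^{1/2}.
\end{equation}
The weight $W$ equals one at energies up to $E$. It will control intermediate states of higher energy, because~\eqref{eq:local} implies
\begin{equation}
V(\varphi_x)\le\cE\,W^2 .
\label{eq:VW}
\end{equation}
We measure the field in units of a scale $L$, writing $u_x=\varphi_x/L$. We choose $L$ and $0<\delta\le\frac12$ such that, for all $x$,
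\begin{equation}
u_x^2\le\delta^2W^2,\qquad u_x^k\le\delta^2W^2 .
\label{eq:cond1}
\end{equation}
By~\eqref{eq:VW} this is possible for large $L$. For $2\le r\le k$, the function $|u|^r$ is bounded by a convex combination of $u^2$ and $u^k$. In addition, $|u|\le\frac12(\delta+u^2/\delta)$. It follows that
\begin{equation}
\|u_xP(E)\|\le\delta,\qquad\|W^{-1}u_x^rW^{-1}\|\le\delta\quad(1\le r\le k).
\label{eq:apriori}
\end{equation}

\subsection{Inverting the equation of motion}

The Heisenberg equation reads
\begin{equation}
[H,[H,u_x]]=\sum_yJ_{xy}u_y+\sum_{r=0}^{k-1}c_rL^{r-1}u_x^r .
\label{eq:eom}
\end{equation}
Choose an energy step $\Delta>0$ with
\begin{equation}
\Delta^2\ge\Lambda^2+3v,\qquad v=\sum_{r=2}^{k-1}|c_r|L^{r-1}.
\label{eq:cond2}
\end{equation}
For an initial energy $0\le E_{\rm in}\le E$, let $N=\lfloor(E-E_{\rm in})/\Delta\rfloor$. For $0\le i\le N$, set $E_i'=E_{\rm in}+i\Delta$, $P_i=P(E_i')$ and $Q_i=1-P_i$. The amplitudes for gaining more than $j$ steps of energy are measured by
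\begin{equation}
a_j=\max_{x,\,i}\|WQ_{i+j}u_xP_i\|,\qquad b_j=\max_{x,\,i,\,r}\|W^{-1}Q_{i+j}u_x^rP_i\| ,
\end{equation}
where $0\le i\le N-j$ and $0\le r\le k-1$. The term $r=0$ vanishes, and~\eqref{eq:apriori} gives $b_0\le\delta$.

Let $j\ge1$. On operators of the form $Y=Q_{i+j}YP_i$, the commutator with $H$ has the inverse
\begin{equation}
\cI Y=\int_0^\infty\md s\;\me^{-sH}Y\me^{sH},\qquad\|\cI Y\|\le\frac{\|Y\|}{j\Delta}\,.
\label{eq:inverse}
\end{equation}
The map $\cI$ commutes with left multiplication by $W$. It also gains a power of the energy. Indeed, $(2H+\varepsilon)\,\cI Y=2Y+(\cI Y)(2H+\varepsilon)$, so that
\begin{equation}
\|(2H+\varepsilon)\,\cI Y\|\le\left(2+\frac{2E_i'+\varepsilon}{j\Delta}\right)\|Y\|\le\frac{\cE}{j\Delta}\|Y\| ,
\end{equation}
where we used $E_i'+j\Delta\le E$. Since $W^4\le1+(2H+\varepsilon)^2/\cE^2$, we obtain $\|W^2\cI Y\|\le\sqrt2\,\|Y\|/j\Delta$. Consequently,
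\begin{equation}
\|W\cI^2Y\|=\|W^2\cI\,(\cI\,W^{-1}Y)\|\le\frac{\sqrt2}{(j\Delta)^2}\,\|W^{-1}Y\| .
\label{eq:gain}
\end{equation}

We now place~\eqref{eq:eom} between $Q_{i+j}$ and $P_i$ and apply $W\cI^2$. The constant term drops out. Using~\eqref{eq:inverse} for the linear terms and~\eqref{eq:gain} for the others, we find
\begin{equation}
(j\Delta)^2a_j\le\Lambda^2a_j+\sqrt2\,v\,b_j .
\end{equation}
By~\eqref{eq:cond2}, $(j\Delta)^2-\Lambda^2\ge3vj^2$. As $\sqrt2/3<1/2$, this yields
\begin{equation}
a_j\le\frac{b_j}{2j^2}\,,\qquad1\le j\le N .
\label{eq:rec1}
\end{equation}

\subsection{Splitting the interaction vertex}

To close the recursion, let $j,r\ge1$ and write $u_x^r=u_x^{r-1}u_x$. Between the two factors we insert
\begin{equation}
1=P_{i+1}+\sum_{l=1}^{j-1}P_{i+l+1}Q_{i+l}+Q_{i+j}\,.
\end{equation}
The three types of contribution to $W^{-1}Q_{i+j}u_x^rP_i$ are bounded by
\begin{align}
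\|W^{-1}Q_{i+j}u_x^{r-1}P_{i+1}\|\;\|u_xP_i\|&\le b_{j-1}\,\delta ,\nonumber\\
\|W^{-1}Q_{i+j}u_x^{r-1}P_{i+l+1}\|\;\|Q_{i+l}u_xP_i\|&\le b_{j-1-l}\,a_l ,\\
\|W^{-1}u_x^{r-1}W^{-1}\|\;\|WQ_{i+j}u_xP_i\|&\le a_j .\nonumber
\end{align}
Here we used~\eqref{eq:apriori} and $W\ge1$. The last line accounts for all intermediate states above $E'_{i+j}$, however high their energy. Adding the contributions gives
\begin{equation}
b_j\le a_j+\delta\,b_{j-1}+\sum_{l=1}^{j-1}a_l\,b_{j-1-l}\,,\qquad1\le j\le N .
\label{eq:rec2}
\end{equation}
Equations~\eqref{eq:rec1} and~\eqref{eq:rec2} have the structure of a tree recursion, with a propagator $1/j^2$ and a vertex at which the energy is shared. Nevertheless, they hold in the full quantum theory.

\section{Suppression of the Multiparticle Amplitude}
\label{sec:suppression}

We solve the recursion by showing that $b_j\le\delta(2\delta)^j$ for $0\le j\le N$. This is true for $j=0$. If it holds for all indices below $j$, then~\eqref{eq:rec1} and~\eqref{eq:rec2} give
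\begin{equation}
\left(1-\frac1{2j^2}\right)b_j\le\delta^2(2\delta)^{j-1}\left(1+\sum_{l=1}^{j-1}\frac1{2l^2}\right).
\end{equation}
The induction closes provided that
\begin{equation}
\frac1{j^2}+\sum_{l=1}^{j-1}\frac1{2l^2}\le1 .
\end{equation}
The left-hand side equals $1$ for $j=1$ and $3/4$ for $j=2$. For $j\ge3$ it is less than $1/9+\pi^2/12<1$. This proves the claim.

It follows that $\|Q_Nu_xP_0\|\le\delta(2\delta)^N$, by~\eqref{eq:rec1} if $N\ge1$ and by~\eqref{eq:apriori} if $N=0$. Since $Q(E)\le Q_N$ and $2\delta\le1$, we arrive at our central estimate. \emph{Whenever $L$, $\delta\le\frac12$ and $\Delta$ satisfy~\eqref{eq:cond1} and~\eqref{eq:cond2},}
\begin{equation}
\|Q(E)\,\varphi_x\,P(E_{\rm in})\|\le\frac L2\,(2\delta)^{(E-E_{\rm in})/\Delta}.
\label{eq:master}
\end{equation}
This applies to every initial state of energy at most $E_{\rm in}$. In what follows we take the vacuum, $E_{\rm in}=0$.

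One choice of parameters works at all couplings. Suppose that $\varphi_x^k\le R^kW^2$ for some $R>0$. The inequality $y^2\le\frac2ky^k+1-\frac2k$ then gives $\varphi_x^2\le R^2W^2$. Hence~\eqref{eq:cond1} holds with $L=4R$ and $\delta=\frac14$, and
\begin{equation}
\rho(E)\le4R^2\,4^{-E/\Delta},\qquad\Delta^2=\Lambda^2+3\sum_{r=2}^{k-1}|c_r|(4R)^{r-1}.
\label{eq:Rbound}
\end{equation}

For $\varphi^6$ theory,~\eqref{eq:VW} allows $R^6=6\cE/\lambda$. Together with~\eqref{eq:epsconvex}, this gives
\begin{equation}
\rho(E)\le4\left(\frac{6\cE}{\lambda}\right)^{1/3}\exp\left(-\frac{E\log4}{\sqrt{\Lambda^2+768\,(6\sqrt\lambda\,\cE)^{2/3}}}\right),\qquad\cE=2E+\frac m2+\frac{5\lambda}{2m^3}\,,
\label{eq:phi6}
\end{equation}
for all $m,\lambda,E>0$ and on every lattice. Now put $E=nm$ and use~\eqref{eq:Pn} with $M\ge m$. In the double-scaling limit $\sqrt\lambda\,\cE\to2m\xi$, while the prefactor grows only linearly with $n$. This proves~\eqref{eq:intro6}, however the volume varies with $n$.

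The comparison with perturbation theory is most direct on a single site, where $\Lambda=m$. By the min-max principle, the $n$-th level lies at least $nm-O(\lambda)$ above the ground state. Hence~\eqref{eq:intro6} also bounds $|\langle n|\varphi|0\rangle|^2$. This matrix element decays exponentially at every $\xi$, including the values at which~\eqref{eq:prediction} grows exponentially. A hyperbolic cosine in the leading-$n$ series therefore does not imply growth of the exact amplitude. The resummation omits terms of order $n\xi^2$ in the exponent~\cite{KhozeSchenk}, and our bound shows that the omitted contributions must reverse the sign of the total.

\section{General Self-Interactions}
\label{sec:general}

\subsection{Higher powers of the field}

For the potential~\eqref{eq:V} with arbitrary $k$, we use~\eqref{eq:Rbound} with $R^k=k\cE/\lambda$. Then $\lambda R^q=(k\hbar\cE)^{q/k}$, where $\hbar=\lambda^{2/q}$. At fixed $\xi=\hbar n$ we obtain
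\begin{equation}
\limsup_{n\to\infty}\frac1n\log\cP_n\le-\frac{m\log4}{\sqrt{\Lambda^2+3\cdot4^q\,(2km\xi)^{q/k}}}<0 .
\label{eq:phik}
\end{equation}

For small $\hbar E$ there is a stronger bound. Take any $\Delta>\Lambda$ and set
\begin{equation}
\kappa=\frac{\Delta^2-\Lambda^2}{3},\qquad L^q=\frac\kappa\lambda,\qquad\delta^2=\frac{\cE}{L^2}\max\left\{\frac2{m^2},\frac k\kappa\right\}.
\end{equation}
Then~\eqref{eq:cond2} holds, and~\eqref{eq:cond1} follows from~\eqref{eq:VW}. With $C_\Delta=4\kappa^{-2/q}\max\{2/m^2,k/\kappa\}$, the estimate~\eqref{eq:master} becomes
\begin{equation}
\rho(E)\le\frac{\kappa^{2/q}}{4\hbar}\left(C_\Delta\hbar\cE\right)^{E/\Delta}\qquad\text{if}\quad C_\Delta\hbar\cE\le1 .
\label{eq:weak}
\end{equation}
About $j=E/\Lambda$ quanta are needed to carry the energy $E$, and their tree-level probability scales as $j!\,\hbar^j\sim(\hbar j/\me)^j$. Since $\Delta$ may be arbitrarily close to $\Lambda$, the exact theory obeys a bound of this tree-level form. Where the tree-level expression would start to grow,~\eqref{eq:Rbound} takes over.

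\subsection{Arbitrary polynomial potentials}

Convexity entered the bound on $\rho$ only through the value of $\varepsilon$. To remove it, consider again the ground state of $H'$, and let $S=\max_y\langle\varphi_y^2\rangle'$. Trace out a site $y$ and replace its state by a centered Gaussian with $\langle\varphi^2\rangle_G=\langle\pi^2\rangle_G=\frac12$. This cannot lower the energy, and it affects only the terms of $H'$ that involve $y$. Before the replacement, these terms sum to at least $\frac12\langle V(\varphi_y)\rangle'-\mu^2S$. Afterwards they sum to at most $\varepsilon_G=\frac14(1+\mu^2)+\langle V\rangle_G$. Thus
\begin{equation}
\tfrac12\langle V(\varphi_y)\rangle'\le\varepsilon_G+\mu^2S\qquad\text{for all }y .
\end{equation}
Let $\gamma=\max_\varphi[4\mu^2\varphi^2-V(\varphi)]$, which is finite because $k\ge4$. At a site where $S$ is attained, the left-hand side is at least $2\mu^2S-\gamma/2$. Hence $\mu^2S\le\varepsilon_G+\gamma/2$, and~\eqref{eq:local} holds in any volume with
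\begin{equation}
\varepsilon=4\varepsilon_G+\gamma .
\label{eq:epsgeneral}
\end{equation}

Now consider the family
\begin{equation}
V(\varphi)=\hbar^{-1}U(\sqrt\hbar\,\varphi),\qquad0<\hbar\le1 ,
\end{equation}
where $U\ge0$ is any polynomial of even degree $k\ge4$. We write $C$ and $c$ for positive constants that depend only on $U$ and $\mu$. Equation~\eqref{eq:epsgeneral} gives $\varepsilon\le C/\hbar$. Since $y^k\le C(1+U(y))$, it follows from~\eqref{eq:VW} that $\varphi_x^k\le R^kW^2$ with $R=C\hbar^{-1/2}(1+\hbar E)^{1/k}$. As $c_r\propto\hbar^{(r-1)/2}$, the step in~\eqref{eq:Rbound} obeys $\Delta^2\le C(1+\hbar E)^{q/k}$. We conclude that
\begin{equation}
\rho(E)\le\frac C\hbar\,\me^{-c\,\Phi(E)},\qquad\Phi(E)=\frac{E}{(1+\hbar E)^{q/2k}}\,.
\label{eq:general}
\end{equation}
Here a prefactor $(1+\hbar E)^{2/k}$ has been absorbed by reducing $c$, using $\Phi(E)\ge\hbar E/\sqrt{1+\hbar E}$. This proves~\eqref{eq:introgeneral}.

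The power of $E$ agrees with the WKB result for one quartic oscillator. There, $|\langle n|\varphi|0\rangle|^2\sim\me^{-\pi n}$ for $\lambda n\gg1$~\cite{CornwallTiktopoulos,JaeckelSchenk}. Since $E_n\propto\lambda^{1/3}n^{4/3}$, we indeed have $\Phi(E_n)\propto n$.

The constants can be chosen uniformly as long as the coefficients of $U$ stay bounded and the leading one stays away from zero. This has two consequences. First, we may add a small linear term and remove it after the infinite-volume limit. The bound therefore holds in a vacuum with broken symmetry.

Second, we may vary the lattice spacing $a$. For $\varphi^6$ theory in $d=3$ and $\varphi^4$ theory in $d=4$, the leading bare coupling is dimensionless. Let the lower coefficients of $U$, including counterterms, be tuned in any way that keeps them bounded in lattice units. With $M$ in physical units,~\eqref{eq:general} gives
\begin{equation}
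\cP_n\le\frac{Cn}{\xi}\exp\left(-\frac{c\,aM\,n}{(1+aM\xi)^{q/2k}}\right),
\label{eq:spacing}
\end{equation}
where $C$ and $c$ do not depend on $a$. If $aM=n^{-\zeta}$ with $0<\zeta<1$, the cutoff is removed in the double-scaling limit. The probability still falls at least as fast as $\exp(-\mathrm{const}\cdot n^{1-\zeta})$.

\subsection{The self-energy}

A small spectral weight does not by itself exclude Higgsplosion. In that scenario it is the one-particle-irreducible rate that grows, and this growth suppresses the propagator~\cite{Higgsplosion}. We now show that the irreducible rate is small as well.

Take a translation-invariant periodic lattice with $N_s$ sites, and let $\varphi_{\mathbf p}=N_s^{-1/2}\sum_x\me^{-i\mathbf px}\varphi_x$. The identity $[\varphi_{\mathbf p}^\dagger,[H,\varphi_{\mathbf p}]]=1$ and time reversal imply that $|\chi\rangle=\sqrt{2H}\,\varphi_{\mathbf p}|0\rangle$ is a unit vector. At squared energy $s$, the exact connected propagator is $G_{\mathbf p}(s)=\langle\chi|(s-H^2)^{-1}|\chi\rangle$. With $\Pi=1-|\chi\rangle\langle\chi|$, block inversion gives
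\begin{equation}
\frac1{G_{\mathbf p}(s)}=s-\langle\chi|H^2|\chi\rangle-\int_0^\infty\frac{\md\sigma_{\mathbf p}(s')}{s-s'}\,,
\end{equation}
where $\sigma_{\mathbf p}$ is the spectral measure of $\Pi H^2\Pi\ge0$ in the vector $\Pi H^2|\chi\rangle$. Thus $\pi\,\md\sigma_{\mathbf p}/\md s$ is the absorptive part of the exact self-energy.

Insert $1=\Pi+|\chi\rangle\langle\chi|$ between all factors of $H^2$ in $\langle\chi|(H^2)^{j+2}|\chi\rangle$. Each resulting term is a product of moments of $\sigma_{\mathbf p}$ and powers of $\langle\chi|H^2|\chi\rangle$, so it is nonnegative. Keeping only the term with $\Pi$ in every position gives
\begin{equation}
\int s^j\,\md\sigma_{\mathbf p}(s)\le2\,\langle0|\varphi_{\mathbf p}^\dagger H^{2j+5}\varphi_{\mathbf p}|0\rangle .
\end{equation}
Define the integrated rate $\mathcal R(E)=N_s^{-1}\sum_{\mathbf p}\sigma_{\mathbf p}([E^2,\infty))$. For every odd $\ell=2j+5\ge5$, Markov's inequality yields
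\begin{equation}
\mathcal R(E)\le2E^{5-\ell}\,\langle0|\varphi_xH^\ell\varphi_x|0\rangle=2E^{5-\ell}\,\ell\int_0^\infty\md E'\,E'^{\,\ell-1}\rho(E') .
\end{equation}

Set $\bar E=E/\me$, and let $\ell$ be the largest odd integer not exceeding $c\,\Phi(\bar E)/4$. Then $\ell\ge5$ once $E$ exceeds a constant independent of $\hbar$. For $y\ge1$ we have $\Phi(y\bar E)\ge\sqrt y\,\Phi(\bar E)$ and $y^{\ell}\le\me^{2\ell\sqrt y}$. By~\eqref{eq:general},
\begin{equation}
\ell\int_0^\infty\md E'\,E'^{\,\ell-1}\rho(E')\le\frac C\hbar\,\bar E^\ell\left(1+\ell\int_1^\infty\md y\;\me^{-2\ell\sqrt y}\right)\le\frac{2C}\hbar\,\bar E^\ell .
\end{equation}
Hence $\mathcal R(E)\le4C\hbar^{-1}E^5\me^{-\ell}$. Since $\Phi(\bar E)\ge\Phi(E)/\me$, we obtain, with new constants and for all such $E$,
\begin{equation}
\mathcal R(E)\le\frac{C'}{\hbar}\,E^5\,\me^{-c'\Phi(E)} .
\label{eq:selfenergy}
\end{equation}
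At energies of order $1/\hbar$, where Higgsplosion was expected to set in, the integrated rate is thus exponentially small in $1/\hbar$. The bound on the momentum average is uniform in the volume. For an individual momentum it holds with an extra factor $N_s$, which is harmless unless the volume is itself exponentially large.

\section{Conclusions}
\label{sec:conclusions}

Resummed perturbation theory expresses the threshold amplitudes of $\varphi^k$ theory as a sum of exponentials. We have computed their coefficient and confirmed that one of them grows in three-dimensional $\varphi^6$ theory. Such growth had suggested that theories beyond $\varphi^4$ may need new phenomena at high multiplicity~\cite{Schenk}.

For theories with a lattice cutoff, we have proved that they do not. The equation of motion and a local energy bound imply
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\cP_n<0\qquad\text{for every fixed }\xi=\hbar n>0 ,
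\end{equation}
provided that the particle mass stays bounded away from zero in lattice units. This holds in any dimension and volume and for any stable polynomial potential, and it includes all quantum corrections and all final momenta. For the potentials studied in~\cite{Schenk}, the condition on the mass is automatic and the rate is explicit. The irreducible rate is suppressed as well, also when the symmetry is broken.

Two questions remain open. We have bounded the suppression exponent but not computed it, and our numerical constants are not optimal. More importantly, the suppression per particle in~\eqref{eq:spacing} is proportional to $aM$, so the result is empty if the continuum limit is taken first. A bound on all states above a given energy must have this limitation, because a few hard particles can carry that energy once it lies below the cutoff. A cutoff-independent rate, as found numerically for $\varphi^4$ theory in~\cite{DFL}, would require an argument that separates many soft outgoing particles from a few hard ones.

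\end{document}
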